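\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pf}[1]{\noindent{\bf #1:} }
\newcommand{\done}{\quad\quad$\Box$\bigskip}
\newcommand{\step}[1]{\medskip\noindent{\sl #1}\smallskip}

\title{Six-Flows on Bidirected Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bouchet conjectured that a signed graph which has a nowhere-zero $\Z$-flow must have a nowhere-zero 6-flow. DeVos proved this with 12 in place of 6, and the bound has since been lowered to 8. We obtain the conjectured bound, which is sharp, whenever no edge cut of size at most three separates two unbalanced cycles. In particular, the conjecture holds for cyclically 4-edge-connected graphs. We also prove it for graphs without three disjoint unbalanced cycles. The general case remains open.
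\end{abstract}

\section{Introduction}

Graphs are finite, and loops and parallel edges are allowed. For $X \subseteq V(G)$, we write $\delta(X)$ for the set of edges with just one end in $X$, and put $d(X) = |\delta(X)|$. The number of edges between disjoint sets $X,Y$ is $e(X,Y)$.

A \emph{signed graph} is a graph with a map $\sigma : E(G) \to \{\pm 1\}$. The \emph{sign} $\sigma(S)$ of an edge set $S$ is the product of the signs of its members. A cycle is \emph{balanced} if its sign is $1$. A graph is balanced if all its cycles are, and a vertex set $X$ is balanced if $G[X]$ is. The cut $\delta(X)$ \emph{separates two unbalanced cycles} if neither $X$ nor its complement is balanced.

An \emph{orientation} gives each half edge $h$ a direction $\tau(h) = \pm 1$, so that the two directions on an edge $e$ have product $-\sigma(e)$. The \emph{boundary} of a function $\phi$ on the edges is $\partial\phi(v) = \sum \tau(h)\phi(e_h)$, where $h$ ranges over the half edges at $v$ and $e_h$ is the edge containing $h$. A \emph{flow} is a function with zero boundary, and a \emph{nowhere-zero $k$-flow} is a flow with values in $\{\pm 1, \ldots, \pm(k-1)\}$. The existence of such a flow does not depend on the orientation. It is also unaffected by a \emph{flip}, which negates the signs on $\delta(v)$ for some vertex $v$. All edges of a balanced subgraph can be made positive by flips.

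\begin{conjecture}[Bouchet \cite{Bo}]
\label{conj}
If a signed graph has a nowhere-zero $\Z$-flow, then it has a nowhere-zero $6$-flow.
\end{conjecture}

For balanced graphs this is Seymour's theorem \cite{Se}. In general, Bouchet obtained the bound 216, Z\'yka 30, and DeVos \cite{De} 12. This was improved to 11 by DeVos, Li, Lu, Luo, Zhang and Zhang \cite{DLL}, to 9 by Han, Li, Luo and Zhou \cite{HLLZ}, and to 8 by Echeverr\'ia and Henderschedt \cite{EH}. Even for 3-edge-connected graphs the best known bound is 8, due to DeVos, Nurse and \v{S}\'amal \cite{DNS}.

The conjecture is known for 4-edge-connected graphs (Raspaud and Zhu \cite{RZ}), for graphs without two disjoint unbalanced cycles (Lu et al.\ \cite{LL}), and for cyclically 5-edge-connected cubic graphs (Nurse \cite{Nu}). Nurse suggested that her connectivity assumption could be weakened. Our main result establishes the conjecture for a class containing all three of these.

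\begin{theorem}
\label{main}
Let $G$ be a signed graph with a nowhere-zero $\Z$-flow. If no edge cut of size at most three separates two unbalanced cycles, then $G$ has a nowhere-zero $6$-flow.
\end{theorem}

Bouchet's signed Petersen graph \cite{Bo} satisfies this hypothesis and has no nowhere-zero 5-flow, so 6 cannot be lowered. We also prove the following, whose first part needs no connectivity.

\begin{theorem}
\label{few}
Let $G$ be a signed graph with a nowhere-zero $\Z$-flow. Then $G$ has a nowhere-zero $6$-flow if it does not have three disjoint unbalanced cycles, or if it is 3-edge-connected and does not have six.
\end{theorem}

A surface with $g$ crosscaps has at most $g$ disjoint one-sided curves. So in Bouchet's original setting, where the unbalanced cycles are the one-sided cycles of an embedded graph, Theorem \ref{few} settles the Klein bottle.

These results fall short of Conjecture \ref{conj}, and they do not lower the bound 8 for arbitrary signed graphs. The case left open is that of a cut with at most three edges separating two unbalanced cycles.

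Our proof converts a $\Z_6$-flow into an integer flow using a factor theorem, as in \cite{Nu} and \cite{EH}. The conversion can fail at 4-edge cuts on which every value is $\pm 1$. Nurse excludes these cuts by hypothesis, while Echeverr\'ia and Henderschedt overcome them by allowing the values $\pm 7$. We instead construct the $\Z_6$-flow so that it has very few of them. The construction refines Seymour's method of removing cycles, in the language of waterings from \cite{De}.

\section{Lifting Modular Flows}

Since $\Z_6 \cong \Z_2 \times \Z_3$, we regard a nowhere-zero $\Z_6$-flow as a pair $(C,\phi)$. Here $C$ is an edge set with even degree at every vertex, and $\phi$ is a $\Z_3$-flow which is nonzero outside $C$. The pair is \emph{balanced} if $\sigma(C) = 1$.

The \emph{weight} $w(e) \in \{1,2,3\}$ is the least absolute value of an integer representing the value of $e$ in $\Z_6$. An edge has weight 1 exactly when $e \in C$ and $\phi(e) \neq 0$, and we call such an edge \emph{thin}.

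\begin{theorem}[{\cite{De}, \cite[Theorem 1.3]{DLL}}]
\label{z6}
A signed graph with a nowhere-zero $\Z$-flow has a balanced nowhere-zero $\Z_6$-flow.
\end{theorem}

\begin{theorem}[Tutte \cite{Tu}]
\label{tutte}
Let $H$ be a loopless graph and let $k : V(H) \to \Z_{\ge 0}$. For disjoint $S,T \subseteq V(H)$, call a component $K$ of $H - (S \cup T)$ \emph{odd} if $k(K) + e(K,T)$ is odd. Let $q$ be the number of odd components, and put
\[ \eta(S,T) = k(S) - k(T) + \sum_{v \in T} \deg_{H-S}(v) - q. \]
Then $\eta(S,T) \equiv k(V(H)) \pmod 2$, and $H$ has a spanning subgraph with degree function $k$ if and only if $\eta(S,T) \ge 0$ for all $S,T$.
\end{theorem}

The next lemma follows the use of Tutte's theorem in \cite{EH}, without the values $\pm 7$.

\begin{lemma}
\label{lift}
Let $G$ be a connected signed graph with no nowhere-zero $6$-flow. For every balanced nowhere-zero $\Z_6$-flow of $G$, there are three disjoint unbalanced sets $X$ with $w(\delta(X)) \le 4$. If $G$ is 3-edge-connected, there are six.
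\end{lemma}

\pf{Proof}
Form $H$ by replacing each positive edge with a path of length two and each negative edge with a path of length three. Label $E(H)$ by $a : E(H) \to \{1,\ldots,5\}$ as follows. Labels alternate $x, 6-x$ along each of these paths, and the label at each end is congruent to the contribution of the original edge to the boundary there. The labels at a vertex $v$ then sum to $6k(v)$ for some integer $k(v)$.

If $H$ had a spanning subgraph with degree function $k$, subtracting 6 from the labels of its edges would give a nowhere-zero 6-flow of $G$. So it has none. We have $3k(V(H)) = \sum_e a(e)$, which is even because the flow is balanced. Hence $\eta(S,T) \le -2$ for some $S,T$.

For an edge $e$ leaving an odd component $K$, let $b(e) = a(e)$ if $e$ goes to $S$, and $b(e) = a(e) - 6$ if it goes to $T$. Let $\beta(K)$ be the sum of $|b(e)|$ over these edges. In $6(\eta(S,T) + q)$, an edge from a component to $S$ contributes $a(e)$, an edge from a component to $T$ contributes $6 - a(e)$, and every other edge contributes a nonnegative amount. Therefore
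\begin{equation}
\label{deficit}
\sum_{K \text{ odd}} (6 - \beta(K)) \ge 12.
\end{equation}

Suppose an odd component $K$ is bipartite, with classes $A,B$. The sum of $b$ over the edges leaving $K$ from $A$, minus the corresponding sum for $B$, is $6(k(A) - k(B) - e(A,T) + e(B,T))$. This is an odd multiple of 6, so $\beta(K) \ge 6$.

Thus, if $\beta(K) < 6$, then $K$ has an odd cycle and $X = V(K) \cap V(G)$ is unbalanced. The path replacing any edge of $\delta_G(X)$ contains an edge leaving $K$, so $w(\delta(X)) \le \beta(K)$. Also $w(\delta(X))$ is even, since the edges of odd weight are those of $C$. So $w(\delta(X)) \le 4$.

By (\ref{deficit}) there are at least two such sets $X$. As $G$ is connected, each has $w(\delta(X)) \ge 2$, and so (\ref{deficit}) gives at least three. If $G$ is 3-edge-connected, each has $w(\delta(X)) = 4$, and (\ref{deficit}) gives at least six.
\done

Theorem \ref{few} follows by applying Theorem \ref{z6} and Lemma \ref{lift} to each component.

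\section{Reductions}

In this section we reduce Theorem \ref{main} to the following statement.

\begin{theorem}
\label{cubic}
Let $G$ be a cubic signed graph with a nowhere-zero $\Z$-flow, and suppose that
\[ (\star) \qquad d(X) \ge 3 \text{ if } \emptyset \neq X \neq V(G), \quad\text{and}\quad d(X) \ge 4 \text{ if } 2 \le |X| \le |V(G)| - 2. \]
Then $G$ has a nowhere-zero $6$-flow.
\end{theorem}

We need an extension property of ordinary digraphs. It is the integer form of \cite[Lemma 4.1]{De}, and we include the short deduction.

\begin{lemma}
\label{extend}
Let $H$ be a digraph without a cut-edge, and let $y$ be a vertex of degree at most three with no loop. Every $g : \delta(y) \to \{\pm 1, \ldots, \pm 5\}$ with $\partial g(y) = 0$ extends to a nowhere-zero $6$-flow.
\end{lemma}

\pf{Proof}
By Seymour's theorem $H$ has a nowhere-zero $\Z_6$-flow. Lemma 4.1 of \cite{De} says that it then has one with any prescribed nonzero values of zero boundary on $\delta(y)$. Choose one congruent to $g$, and represent its values on $H - y$ by $a(e) \in \{1,\ldots,5\}$. We wish to give each of these edges the value $a(e)$ or $a(e) - 6$.

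For $S \subseteq V(H - y)$, let $\beta(S)$ be the net amount sent into $S$ by $g$, and let $u(S)$ be the largest net amount which the two allowed values can send out of $S$ in $H - y$. Then $u(S) \ge 0$ and $u(S) \equiv \beta(S) \pmod 6$. Also $\beta(S) \le 5$, since $y$ has degree at most three. Hence $\beta(S) \le u(S)$ for all $S$. Hoffman's circulation theorem now gives the required 0--1 values for $(a-f)/6$, where $f$ is the desired flow.
\done

\pf{Proof of Theorem \ref{main} from Theorem \ref{cubic}}
Let $G$ be a counterexample with as few edges as possible. We may assume it is connected. Contracting a positive edge preserves both hypotheses.

Let $X$ be a nonempty proper balanced set with $d(X) \le 3$, and make the edges of $G[X]$ positive. Every component of $G[X]$ has at least two edges leaving it, since $G$ has a nowhere-zero $\Z$-flow. So $G[X]$ is connected. If it has an edge, contract it and take a nowhere-zero 6-flow of the resulting graph. This extends to $G$ by Lemma \ref{extend}, applied to $G[X]$ together with one vertex $y$ receiving the edges of $\delta(X)$. If $X$ is a vertex of degree two, we flip and contract an incident edge instead. Thus every cut of size at most three with nonempty sides has a side consisting of one vertex of degree three. In particular, $G$ is 3-edge-connected.

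For $k \ge 4$, let $\Gamma_k$ be the prism over a $k$-cycle with each of its $k$ rungs subdivided once, and with all edges positive. Form a cubic graph $G'$ by replacing each vertex of degree $k \ge 4$ with $\Gamma_k$, attaching its half edges to the $k$ subdividing vertices. Since $\Gamma_k$ is 2-edge-connected, $G'$ has a nowhere-zero $\Z$-flow. A nowhere-zero 6-flow of $G'$ restricts to one of $G$, so it remains to verify $(\star)$ for $G'$.

Take a cut of $G'$ of size at most three. If it splits no copy of $\Gamma_k$, it is a cut of $G$ and we are done. Otherwise it splits exactly one copy. One side $S$ of the induced cut of $\Gamma_k$ is then a single vertex, or a subdividing vertex together with one neighbour. Moving $S$ to the other side gives a cut of $G$ of size at most two, which must have an empty side. So $S$ was a whole side of the original cut. As $d(S) \le 3$, it is a single vertex.
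\done

\section{Passing Through Poles}

In the next two sections, $G$ is a cubic signed graph satisfying $(\star)$, and $U$ is a fixed vertex set whose complement has at least four vertices. A \emph{pole} is a set $K$ with $d(K) = 4$ such that both $K$ and its complement have at least four vertices. Note that $d(X) \equiv |X| \pmod 2$ for all $X$.

\begin{lemma}
\label{poles}
\begin{enumerate}
\item A pole $K$ induces a 2-connected graph, so the edges of $\delta(K)$ have distinct ends in $K$. No vertex outside $K$ has two neighbours in $K$.
\item If $X,Y \subseteq U$ have $d(X) = d(Y) = 4$ and $|X \cap Y| \ge 2$, then $d(X \cup Y) = 4$. In particular, the union of two intersecting poles in $U$ is a pole.
\item If $M$ is a minimal unbalanced pole, then at most two members of any family of disjoint unbalanced poles meet $M$.
\end{enumerate}
\end{lemma}

\pf{Proof}
If $K$ is partitioned into $A,B$ with $e(A,B) \le 1$, then $d(A) + d(B) \le 6$, which forces $|K| = 2$. So $G[K]$ is 2-edge-connected, and hence 2-connected. A vertex $v$ with two neighbours in $K$ would give $d(K \cup \{v\}) \le 3$. The second part follows from submodularity and $(\star)$, since two poles with a common vertex share an edge at that vertex. Finally, an unbalanced pole which meets $M$ either equals $M$ or contains both ends of at least two edges of $\delta(M)$.
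\done

\begin{lemma}
\label{reach}
Let $K \subseteq U$ be a pole and let $a,b \in \delta(K)$. Contract some disjoint poles in $G[K]$, and let $u$ be a vertex of the resulting graph. Then either this graph has a path from $a$ to $b$ through $u$, or there is a pole $K^* \subseteq K$ with $a,b \in \delta(K^*)$ which contains a contracted pole and is disjoint from $u$.
\end{lemma}

\pf{Proof}
Add a vertex $z$ incident with $a$ and $b$. If no cycle contains both $z$ and $u$, then some vertex $Y$ separates them. Since the graph was 2-connected before the contractions, $Y$ is a contracted pole with two edges to each side. Let $S \subseteq K$ be the side containing $u$. If $d(S) \le 3$, then $S$ is a single vertex with two neighbours in $Y$, which is impossible. So $\delta(S)$ contains both edges of $\delta(K) \setminus \{a,b\}$, and we may take $K^* = K \setminus S$.
\done

We now introduce partial flows. For $X \subseteq U$, let $E[X]$ be the set of edges with at least one end in $X$. A \emph{pattern} on $X$ is a set $C \subseteq E[X]$ with degree 0 or 2 at every vertex of $X$. A \emph{$C$-flow} is a function $\phi : E[X] \to \Z_3$ which is nonzero outside $C$ and has zero boundary on $X$.

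As before, an edge is thin if it is in $C$ and has nonzero value. A pole is \emph{thin} if all four edges of its cut are thin, and $\phi$ is \emph{safe} if no pole contained in $X$ is thin. A \emph{watering} of $X$ is a pair $(C,\phi)$ as above with $C \cap \delta(X) = \emptyset$. By negating $\phi$, we may prescribe the nonzero value of a watering on any one edge of $\delta(X)$.

Let $c,d$ be two edges of $\delta(X)$.
\begin{itemize}
\item $X$ \emph{absorbs} $c,d$ if there is a pattern $C$ with $C \cap \delta(X) = \emptyset$ such that all nonzero values on $c,d$ extend to a safe $C$-flow.
\item $X$ \emph{relays} $c,d$ if there is a pattern $C$ with $C \cap \delta(X) = \{c,d\}$ such that all values on $c,d$ extend to a safe $C$-flow.
\end{itemize}
In both definitions the pattern is chosen before the values. A \emph{link} is a connected set $N$ with two distinguished edges which it relays. A flow \emph{satisfies} the link if these two edges are not both thin.

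A \emph{region} consists of a set $X \subseteq U$, a set $F \subseteq \delta(X)$, and a family of disjoint links in $X$, subject to the conditions below. We call the edges of $\delta(X) \setminus F$ \emph{free}, and we call a pole in $X$ \emph{pure} if its cut has no free edge.
\begin{itemize}
\item $F$ is empty, or consists of two edges with distinct ends in $X$.
\item For each link $N$, the undistinguished edges of $\delta(N)$ are free.
\item For each link $N$, every pure pole is contained in $N$ or disjoint from $N$.
\end{itemize}
Free edges will never be put in a pattern, so only pure poles can become thin.

\begin{lemma}
\label{region}
Consider a region on $X$.
\begin{enumerate}
\item If $F = \emptyset$, then $X$ has a safe watering which satisfies every link.
\item If $F = \{c,d\}$, then either $X$ absorbs $c,d$ using flows which satisfy every link, or $X$ relays $c,d$ using flows which satisfy every link except possibly one fixed link.
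\end{enumerate}
\end{lemma}

We will prove this together with a lemma which tells us how to cross a pole. Let $K \subseteq U$ have $\delta(K) = \{a,b,c,d\}$, where $a$ and $b$ have distinct ends in $K$. So $K$ is a pole or a pair of adjacent vertices. A \emph{passage} through $K$ from $a$ to $b$ consists of a partition $K = A \cup N$ and a pattern $C$ on $A$ with $C \cap \delta(A) = \{a,b\}$. Writing $P$ for the path of $C$ from $a$ to $b$, including these two edges, we require the following.
\begin{enumerate}
\item[(P1)] Either $N = \emptyset$, or $N$ is a link with distinguished edges $c,d$.
\item[(P2)] All nonzero values on $\delta(A) \setminus \{a,b\}$ extend to a $C$-flow on $A$ for which every relevant set $Y$ has an edge in $(\delta(Y) \cap E[A]) \setminus P$ that is not thin. Here $Y \subsetneq K$ is \emph{relevant} if it meets $A$, has $d(Y) = 4$, and either is a pole or has $a,b \in \delta(Y)$.
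\end{enumerate}
The passage is \emph{closed} if $N = \emptyset$. We may shift the values along $P$ without affecting (P2). So the value on $a$ is arbitrary, and it determines the value on $b$ bijectively.

\begin{lemma}
\label{passage}
For all $K,a,b$ as above, there is a passage through $K$ from $a$ to $b$.
\end{lemma}

Both proofs use the following procedure. Let $J$ be obtained from $G[X]$ by contracting some disjoint poles and links. Its uncontracted vertices are \emph{ordinary}, and an ordinary vertex incident with a free edge is a \emph{terminal}. A \emph{route} $Q$ is a cycle of $J$, or a path of $J$ extended by an edge of $\delta(X)$ at each end. Links on a route are always traversed by their distinguished edges.

To \emph{open} $Q$, choose for each contracted pole on $Q$ a passage between its two edges on $Q$. Let $R$ be the union of the ordinary vertices on $Q$, the links on $Q$, and the sets $A$ of these passages. Put $X' = X \setminus R$. The nonempty sets $N$ of the passages lie in $X'$, and we call them the \emph{new links}. The pattern on $R$ consists of the edges of $Q$ together with the patterns of the passages and of the links on $Q$.

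Suppose that a flow on $X'$ has been chosen, whose pattern contains no edge between $X'$ and $R$. Consider the edges off $Q$ which are incident with an ordinary vertex of $Q$ or lie in one of the cuts $\delta(A)$. Those which have no value yet receive their prescribed nonzero value if there is one, and otherwise the value 1. Then apply (P2) in each passage. It remains to choose the values on $Q$, for which we have three rules.
\begin{enumerate}
\item[(R1)] If $Q$ is a cycle containing a link, we can finish so as to satisfy every link on $Q$.
\item[(R2)] If $Q$ is a path containing a link $N_0$, we can finish with any values on its first and last edges, satisfying every link on $Q$ other than $N_0$.
\item[(R3)] If $Q$ is a path with two terminals and no link, we can finish with any values on its first and last edges, by changing the nonzero values on free edges at these two terminals.
\end{enumerate}
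Indeed, values propagate bijectively across ordinary vertices and passages, while a link accepts any two values. For (R1), go around $Q$ and put 0 on the edge leaving each link. For (R2), work from both ends toward $N_0$, putting 0 on the edge leaving each other link. For (R3), work from both ends until the two terminals are reached. There are three ways to fill in the segment between them, and each terminal excludes one, namely the one making its free edge zero.

By cutting a cycle at an edge, we may also apply (R2) and (R3) to cycles, with any prescribed value on that edge. Finally, the definitions give the following.
\begin{enumerate}
\item[(R4)] Suppose the flow on $X'$ is safe. Then no pole inside a contracted link is thin. If $Y$ is a pole inside a contracted pole, then $\delta(Y)$ has an edge which is not thin and is not on the path or cycle of the pattern following $Q$. The only possible exceptions are the contracted poles on $Q$ whose new links are not satisfied.
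\end{enumerate}

\pf{Proof of Lemmas \ref{region} and \ref{passage}}
We prove both by induction on the size of the set $X$ or $K$.

\step{Passages.}

If $|K| = 2$, the edge of $G[K]$ gives a closed passage. So let $K$ be a pole, and let $u$ be the end of $c$ in $K$.

\step{Case 1: No set $M \subseteq K \setminus \{u\}$ has $d(M) = 4$ and $a,b \in \delta(M)$.}

Contract the maximal poles in $K \setminus \{u\}$, which are disjoint by Lemma \ref{poles}. By Lemma \ref{reach} there is a route from $a$ to $b$ through $u$, and we open it. The remaining set $X'$, with $F = \emptyset$ and the new links, is a region, since every pole in $X'$ lies in a contracted pole. By induction it has a safe watering satisfying its links. We negate this if necessary to match the value on $d$, and then propagate values along the route from $a$.

This gives a closed passage. A relevant set containing $u$ has $c$ in its cut. Every other relevant set is a pole inside a contracted pole, and is covered by (R4).

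\step{Case 2: There is such a set $M$.}

Choose $M$ maximal and put $L = K \setminus M$. If $d \in \delta(M)$ then $d(L) \le 2$, which is impossible. So $\delta(M) = \{a,b,e,f\}$ and $\delta(L) = \{e,f,c,d\}$, and $L$ is a pole or a pair of adjacent vertices. By induction, take a passage through $M$ from $a$ to $b$, with partition $M = A_M \cup N_M$.

If $N_M = \emptyset$, apply Lemma \ref{region} to $L$, with $F = \{c,d\}$ and no links. If $L$ absorbs $c,d$, we take $A = K$, choosing the flow on $L$ first and then the flow on $M$. If $L$ relays $c,d$, we take $A = M$ and $N = L$.

Now suppose $N_M \neq \emptyset$. There is a closed passage through $L$ from $e$ to $f$. Indeed, either $|L| = 2$ or Case 1 applies to $L$, as a set violating its hypothesis could be added to $M$. We take $A = K$ and combine the patterns on $L$, $N_M$ and $A_M$. Given values on $c,d$, choose the flow on $L$ with value 0 on $e$. Extend it to $N_M$, which relays $e,f$, and then to $A_M$.

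In each case (P2) holds for relevant sets contained in $M$ or in $L$, by the chosen flows and the fact that $e$ is not thin. Let $Y$ be a relevant set meeting both $M$ and $L$. Then $Y$ is a pole and shares an edge with $M$, so $d(Y \cup M) = 4$. By maximality $u \in Y$. Now at most two edges leave $K \setminus (Y \cup M)$, so this set is empty and $L \subseteq Y$.

Put $W = K \setminus Y$. This is a nonempty proper subset of $M$ of even size, and $\delta(W)$ is contained in the four-element set $\{a,b\} \cup (\delta(Y) \setminus \{c,d\})$. So these two sets are equal, and $W$ is relevant for the passage through $M$. The edge which (P2) supplies for $W$ is not $a$ or $b$, so it lies in $\delta(Y)$, as required.

\step{Regions.}

Discard any link with a free distinguished edge, since it is satisfied automatically. If $G[X]$ is disconnected, treat its components separately. For a component incident with just one edge of $F$, regard that edge as free, apply the first part of the lemma, and negate if necessary. So we may assume $G[X]$ is connected.

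Form $J$ by contracting the links and the maximal pure poles which are not inside links. These poles are proper subsets of $X$, so they have passages. A \emph{piece} is a terminal with at least two free edges, or a cycle of $J$ containing a link or two terminals.

Suppose there is a piece. If it is a terminal, delete it, apply induction, and use two of its free edges to make its boundary zero. If it is a cycle $Q$, open it. Then $X'$ carries the new links and the links off $Q$. A pole which is pure in $X'$ was pure in $X$, so the last condition for a region is preserved.

If at most one edge of $F$ is incident with $X'$, apply the first part of the lemma to $X'$, negating if necessary. Otherwise apply the second part. Then finish by (R1) or (R3). By (R4) this proves the lemma, unless $X'$ relays $c,d$ and its exceptional link is the new link of some pole $K$ on $Q$. In that case we finish instead by (R2) or (R3), prescribing 0 on one of the two edges of $Q$ in $\delta(K)$. Then $K$ is not thin, and at most one link of $X$, chosen in advance on $Q$, is unsatisfied.

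It remains to treat the case with no piece. We use the following observation.
\begin{enumerate}
\item[(B)] An end block $B$ of $J$ with cut vertex $x$ contains a piece, unless an edge of $F$ is incident with $B - x$. If $J$ is 2-connected, or if $F = \emptyset$, then $J$ contains a piece.
\end{enumerate}
Here a pair of parallel edges counts as 2-connected. To prove (B), note that a vertex of degree at most one in $J$ which meets no edge of $F$ is a piece. A 2-connected block which contains a link has a cycle through it. Otherwise, at least four edges leave the corresponding vertex set of $G$, and under the hypotheses of (B) at most two of them are not free. So the block has two terminals, and a cycle through both.

Thus $F = \{c,d\}$, and either $J$ is a single link or its blocks form a chain from $c$ to $d$. Each 2-connected block has no link and at most one terminal. Hence some route from $c$ to $d$ contains every link and every terminal. If there is no link then there are two terminals, since $d(X) \ge 4$. Open this route, apply the first part of the lemma to $X'$, and finish by (R2) or (R3). By (R4), $X$ relays $c,d$ as required.
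\done

\section{Choosing the Sign}

To apply Lemma \ref{lift} we need a balanced flow, so we must control the \emph{sign} $\sigma(C)$ of a watering $(C,\phi)$.

Call a simple subcubic signed graph $H$ \emph{sparse} if
\[ b(X) := 3|X| - 2|E(H[X])| \ge 4 \quad\text{whenever } |X| \ge 2. \]
By $(\star)$, $G[U]$ is sparse. Waterings of $H$ are defined as before, after attaching $3 - \deg(v)$ free edges to each vertex $v$. A \emph{theta} is a subdivision of three parallel edges. A 2-connected unbalanced graph is a cycle or contains an unbalanced theta.

We use the main lemma of DeVos \cite[Lemma 5.1]{De} in the following special case: \emph{a sparse graph with no balanced 4-cycle has a watering, and it has waterings of both signs if it contains an unbalanced theta.} Such a graph is a shrubbery in his terminology, and our waterings are his nowhere-zero waterings with values added on the free edges.

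\begin{lemma}
\label{signs}
Every sparse graph $H$ has a watering. If $H$ contains an unbalanced theta, it has waterings of both signs. Otherwise it has a watering of sign $(-1)^m$, where $m$ is its number of unbalanced cycles.
\end{lemma}

\pf{Proof}
For the first two assertions we use induction on the number of balanced 4-cycles. Let $S$ be one, with all edges positive. Let $\Pi$ be the positive 8-cycle $v_0 \ldots v_7$ with positive chords $v_0v_4$ and $v_2v_6$. This is the Petersen graph with two adjacent vertices deleted, so it is sparse and has girth five. Replace $S$ by $\Pi$, with $v_1,v_3,v_5,v_7$ taking the places of the vertices of $S$ in order.

The new graph is sparse. To see this, take a set $X$ with $|X| \ge 2$ which meets $\Pi$ in $A$, and put $X_0 = X \setminus A$. If $|A| \ge 2$, then $b(A) \ge 4 = b(V(\Pi))$, and so $b(X) \ge b(X_0 \cup V(\Pi)) = b(X_0 \cup V(S)) \ge 4$. If $|A| = 1$, then $b(X) \ge b(X_0) + 1 \ge 4$.

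No vertex outside $S$ has two neighbours in $S$, so no 4-cycle is created. An unbalanced theta survives as a subdivision. Finally, view a watering of the new graph as a function to $\Z_6$. The contributions of the four edges leaving $\Pi$ sum to zero, so they extend to $S$ in six ways, and each edge of $S$ vanishes in only one. This gives a watering of $H$ of the same sign.

If $H$ has no unbalanced theta, its unbalanced cycles are disjoint blocks. Take a watering of the balanced graph obtained by deleting their vertices, add these cycles to the pattern, and give the value 1 to the other unassigned edges. The incidence matrix of an unbalanced cycle is invertible over $\Z_3$, so the flow can be completed.
\done

\begin{lemma}
\label{path}
Let $H$ be a 2-connected unbalanced sparse graph, let $x,y$ be distinct vertices of degree two, and let $\epsilon = \pm 1$. There is an $x$--$y$ path $P$ and a watering $(C,\phi)$ of $H - V(P)$ with $\sigma(P)\sigma(C) = \epsilon$.
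\end{lemma}

\pf{Proof}
By Lemma \ref{signs} we may assume that $H - V(P)$ has no unbalanced theta, for every $x$--$y$ path $P$. It then suffices to find two such paths of opposite signs whose deletions leave equally many unbalanced cycles. Linking $x,y$ to an unbalanced cycle by disjoint paths gives $x$--$y$ paths of both signs. So we may assume that for some $P$, the graph $H - V(P)$ has an unbalanced cycle $D$.

Let $W$ be the component of $H - V(P)$ containing $D$. As $D$ is a block of $W$, the components of $W - E(D)$, which we call branches, each contain one vertex of $D$. By 2-connectivity, at least two branches have an edge to $P$. Among the vertices of $P$ with a neighbour in $W$, we may therefore choose consecutive ones $p,q$ whose neighbours lie in different branches.

Reroute $P$ from $p$ to $q$ through these two branches and an arc of $D$. The two arcs give paths $P_1,P_2$ of opposite signs. No vertex of $P$ strictly between $p$ and $q$ has a neighbour in $W$. So every cycle of $H - V(P_i)$ is either disjoint from $W$, or lies in a branch and avoids $D$. Hence these cycles are the same for $i = 1,2$.
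\done

\begin{lemma}
\label{both}
Let $X \subseteq U$ be such that $G[X]$ contains an unbalanced theta, and let $\epsilon = \pm 1$. Then $X$ has a watering of sign $\epsilon$ for which $X$ does not contain four disjoint thin unbalanced poles.
\end{lemma}

\pf{Proof}
We use induction on $|X|$. Regard all edges of $\delta(X)$ as free, and form $J$ by contracting the maximal pure \emph{unbalanced} poles. Pieces are defined as before, and (B) still holds.

Suppose some piece consists of ordinary vertices and its deletion leaves an unbalanced theta. Apply induction with the appropriate sign and extend to the piece. Every pure unbalanced pole of $X$ avoids the piece, so we are done. We may therefore assume there is no such piece.

\step{Case 1: No piece contains a contracted pole.}

The graph $G[X]$ is 2-connected. Otherwise it has a vertex of degree at most one, or an end block disjoint from some unbalanced theta, and (B) gives a piece of the kind just excluded. So by (B) there is a cycle $Q$ of ordinary vertices through two terminals, and $G[X] - V(Q)$ has no unbalanced theta.

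Suppose there is a contracted pole $Y$. Then $Y$ induces a 4-cycle which is a block of $G[X] - V(Q)$. Deleting its edges leaves its four vertices in four different branches. Since $Y$ is pure and $G[X]$ is 2-connected, each branch has an edge to $Q$. Every other contracted pole meets at most one branch, so $J$ has four paths from $Y$ to $Q$ which are disjoint except at $Y$. Two of them end on the same arc of $Q$ between the two terminals. Rerouting $Q$ along them gives a piece containing $Y$, a contradiction.

Thus $X$ has no pure unbalanced pole, and any watering of sign $\epsilon$ given by Lemma \ref{signs} will do.

\step{Case 2: Some cycle of $J$ contains two terminals $t_1,t_2$ and a contracted pole $K$.}

Let $a,b$ be the edges of this cycle in $\delta(K)$. Choose a minimal unbalanced pole $K' \subseteq K$ subject to $a,b \in \delta(K')$, and then a minimal unbalanced pole $M \subseteq K'$. Form $J'$ from $G[X]$ by contracting $M$ and the maximal pure unbalanced poles disjoint from $M$. Outside $K$, this agrees with $J$.

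\step{(1) $J'$ has a cycle $Q$ through $t_1$, $t_2$ and $M$.}

Otherwise Lemma \ref{reach} gives an unbalanced pole $K^* \subseteq K \setminus M$ with $a,b \in \delta(K^*)$. The set $K' \setminus K^*$ contains $M$, and $K^* \setminus K'$ is nonempty by the minimality of $K'$. Since $a,b$ join $K' \cap K^*$ to vertices outside $K$, we have
\[ d(K' \setminus K^*) + d(K^* \setminus K') \le d(K') + d(K^*) - 4 = 4, \]
contrary to $(\star)$. This proves (1).

Open $Q$ at every pole other than $M$. Let $O$ be the set of vertices of $X \setminus M$ which remain, equipped with the new links. Let $x,y \in M$ be the ends of the edges of $Q$ in $\delta(M)$, and let $c,d$ be the other two edges of $\delta(M)$. Put $F = \{c,d\}$ if both have an end in $O$, and $F = \emptyset$ otherwise.

This defines a region on $O$. The ends of $c,d$ in $O$ are distinct by Lemma \ref{poles}. Moreover, a pure pole of $O$ which meets a new link lies in the corresponding contracted pole, by the maximality of the latter.

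\step{(2) We replace $O$ by a small gadget.}

Apply Lemma \ref{region} to $O$. If $F = \emptyset$, or if $O$ absorbs $c,d$, let $H = G[M]$. In this case, whatever nonzero values $c,d$ receive, $O$ has a matching safe watering which satisfies all links and whose pattern is independent of the values.

Otherwise $O$ relays $c,d$ with some pattern $C_1$, and with at most one exceptional link. By the first part of Lemma \ref{region}, $O$ also has a safe watering $(C_0,\phi_0)$ satisfying all links. In this case, form $H$ from $G[M]$ by joining the ends of $c,d$ with a new path $T$ of sign $\sigma(C_0)\sigma(C_1)$. Orient its first and last half edges as those of $c,d$ in $M$, and identify its end edges with $c,d$.

If a pattern avoids $T$, then the ratio of the values on $c$ and $d$ is forced, because all three edges at each interior vertex of $T$ are nonzero. Adding one more interior vertex negates this ratio. So we give $T$ two or three interior vertices, whichever makes the ratio equal to $\phi_0(c)/\phi_0(d)$.

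In both cases $H$ is 2-connected and unbalanced. It is also sparse. Adding vertices of $T$ to a subset of $M$ cannot decrease $b$, and a set with at most one vertex of $M$ induces a forest.

\step{(3) We assemble the watering.}

Take an $x$--$y$ path $P$ in $H$ and a watering of $H - V(P)$, and add $P$ to the pattern. Give the value 1 to any unassigned edge at a vertex of $P$ which is not on $P$ or $Q$. Now extend to $O$ as follows. If there is no path $T$, use the watering described in (2). If the pattern avoids $T$, use $(C_0, \pm\phi_0)$. If the pattern contains $T$, use $C_1$ and relay the values on $c,d$, taking both to be 0 when $T \subseteq P$.

Finally, complete the flow along $Q$ and $P$ by (R3), using $t_1$ and $t_2$. When $T \subseteq P$, we apply (R3) to the path which runs from $c$ around $Q$ to $d$.

By the choice of $\sigma(T)$, the sign of the resulting watering of $X$ is a fixed sign times the sign of the pattern chosen in $H$. By Lemma \ref{path} we can make it $\epsilon$.

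A thin unbalanced pole in $X$ which is disjoint from $M$ is pure, so it lies in a contracted pole of $J'$. By (R4) there is at most one such pole, namely the one belonging to the exceptional link. By Lemma \ref{poles}, at most two members of a family of disjoint unbalanced poles meet $M$. So there are no four disjoint thin unbalanced poles in $X$.
\done

\section{Completing the Proof}

\pf{Proof of Theorem \ref{cubic}}
Suppose $G$ has no nowhere-zero 6-flow. By Lemma \ref{lift} and $(\star)$, every balanced nowhere-zero $\Z_6$-flow of $G$ has six disjoint thin unbalanced poles. Indeed, each of the six sets contains a cycle, as does its complement, so its cut has four edges, all of weight one.

By Theorem \ref{z6} such a flow exists, so $G$ has six disjoint unbalanced poles. Choose a minimal unbalanced pole $M_0$ inside one of them, and an unbalanced cycle $D$ in $G[M_0]$. By $(\star)$, $D$ has at least four vertices. Put $U = V(G) \setminus V(D)$.

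The complement of $M_0$ is a pole containing two disjoint unbalanced cycles, so $G[U]$ contains an unbalanced theta. Take a watering of $U$ of sign $-1$ as in Lemma \ref{both}. Add $E(D)$ to its pattern and give each chord of $D$ the value 1. Since $D$ is unbalanced, we may choose values on $E(D)$ which make the boundary zero on $V(D)$.

The result is a balanced nowhere-zero $\Z_6$-flow of $G$, so it has six disjoint thin unbalanced poles. By Lemma \ref{poles}, at most two of them meet $M_0$. Hence at least four lie in $U$, contrary to the choice of the watering.
\done

\end{document}
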